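\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=25mm, bottom=27mm, left=27mm, right=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\PP{\mathcal P}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}

\begin{document}

\title{An infinite polynomial van der Waerden theorem on $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\in\N$ and let $\mathcal A$ be a finite family of integer polynomials with positive leading coefficient and zero constant term. We prove that for every finite coloring of $\N$ there are $t\in\N$ and an infinite set $B\subset\N$ such that all the numbers
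$$t+b,\qquad t+b+P(b_1+\cdots+b_j),\qquad t+b+P(b_1\cdots b_j),$$
where $P\in\mathcal A$, $j\le k$ and $b_1<\cdots<b_j<b$ lie in $B$, have the same color. This contains both the polynomial van der Waerden theorem and, up to a shift, Hindman's theorem for sums of bounded length. Neither the shift nor the bound $k$ can be removed, and the density analogue is known to be false. We also determine which families of ordered sums $P_i(b')+Q_i(b)$, $b'<b$, of such polynomials are partition regular up to a shift.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Infinite sumsets}
In 1974, Hindman \cite{H74} showed that one cell of any finite partition of $\N$ contains all finite sums of distinct elements of some infinite set. Density versions came much later. Moreira, Richter and Robertson \cite{MRR} found a sum of two infinite sets in every set of positive upper Banach density. Kra, Moreira, Richter and Robertson \cite{KMRRa,KMRRc} then proved that, for each $k$, a shift of such a set contains all sums of at most $k$ distinct elements of an infinite set. Further linear patterns are studied by Hern\'andez \cite{Her} and by Hern\'andez, Kousek and Radi\'c \cite{HKR}. For two colors, Huang, Lian, Shao, Xiao, Xu and Zhang \cite{Owings} recently answered Owings's question by finding a monochromatic $B+B$ with $B$ infinite. The survey \cite{KMRRb} collects many problems in this area.

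\subsection{Polynomial progressions in large sets}
In 1996, Bergelson and Leibman extended the theorems of van der Waerden and Szemer\'edi to polynomials.
\begin{thm}[\cite{BL96}]\label{BL}
Let $P_1,\ldots,P_d\in\Z[n]$ have zero constant term. Every set of positive upper Banach density, and so one cell of every finite partition of $\N$, contains $\{m,m+P_1(n),\ldots,m+P_d(n)\}$ for some $m,n\in\N$.
\end{thm}
There have been two attempts to combine this theorem with infinite sumsets over $\N$, and both met counterexamples.

Lian and Xiao \cite{LX} looked for monochromatic sets $\bigcup_i(B+P_i(C))$ with $C$ infinite. They showed that three colors suffice to avoid them as soon as there are two different polynomials. The only positive case with several polynomials is that of two linear polynomials, two colors and a finite set $B$. Their colorings use the pairs in which the element of $C$ is much larger than the element of $B$.

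Kra, Moreira, Richter and Robertson \cite[Subsection 3.3]{KMRRb} proposed instead to order the variables and to draw them from one infinite set. They raised the problem of finding $\{t+P(b')+Q(b):b',b\in B,\ b'<b\}$ in sets of positive density, and they pointed out that a partition problem for several such sums was open even for linear polynomials. Ackelsberg \cite{Ack1} constructed sets of upper Banach density arbitrarily close to $1$ which contain no set $\{t+b'^2+b:b'<b\}$ with $B$ infinite; see also Li and Su \cite{LS}. Over $\Q$, he obtained positive results for this one quadratic pattern \cite{Ack2}.

\subsection{Main results}
We show that the ordered problem has a positive answer for colorings of $\N$. Write $\PP$ for the set of polynomials in $\Z[n]$ with positive leading coefficient and zero constant term. In two variables, the problem is the following.
\begin{ques}\label{Q1}
Let $d\ge2$ and let $(P_1,Q_1),\ldots,(P_d,Q_d)$ be distinct pairs of polynomials in $\PP$. Does every finite coloring of $\N$ admit $t\in\N$ and an infinite set $B\subset\N$ such that
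$$\bigcup_{i=1}^d\{t+P_i(b')+Q_i(b):b',b\in B,\ b'<b\}$$
is monochromatic?
\end{ques}
\begin{rem}
For $d=1$ the answer is positive by Ramsey's theorem. If all $Q_i(n)=n$ and $b',b$ may range over two unrelated infinite sets, then one only has to iterate Theorem \ref{BL}. The difficulty is that each element of $B$ must serve both as a base point and as a difference.
\end{rem}

Two propositions limit what can be true. The first extends the counterexamples of \cite{LX} to ordered sums.
\begin{prop}\label{P1}
Let $P_1,P_2,Q_1,Q_2\in\PP$. Assume that
\begin{itemize}
\item[(1)] $Q_1\ne Q_2$, or
\item[(2)] $Q_1=Q_2$ has degree at least $2$ and $P_1\ne P_2$.
\end{itemize}
Then there is a $4$-coloring of $\N$ such that for every $t\in\Z$ and every infinite $B\subset\N$, the numbers $t+P_1(b')+Q_1(b)$ and $t+P_2(b')+Q_2(b)$ have different colors for some $b'<b$ in $B$.
\end{prop}
\begin{prop}\label{P2}
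\begin{itemize}
\item[(1)] There is a $2$-coloring of $\N$ such that $\{b,\ b+b',\ b+2b':b',b\in B,\ b'<b\}$ is not monochromatic for any infinite $B\subset\N$.
\item[(2)] There are $K\in\N$ and a finite coloring of $\N$ such that the set
$$\{t+b+\ell(b_1+\cdots+b_j):\ell\in\{1,K,K^2\},\ j\ge0,\ b_1<\cdots<b_j<b\text{ in }B\}$$
is not monochromatic for any $t\in\N$ and any infinite $B\subset\N$.
\end{itemize}
\end{prop}
So the largest variable has to enter linearly, a shift is needed, and the number of variables has to be bounded. Under these restrictions we prove an infinite polynomial van der Waerden theorem.
\begin{thm}\label{T1}
Let $k\in\N$ and let $\mathcal A\subset\PP$ be finite. Let $A\subset\N$ be piecewise syndetic; in particular, $A$ can be taken to be a suitable cell of any finite partition of $\N$. Then there are $t\in\N$ and an infinite set $B\subset\N$ such that
$$t+b\in A,\qquad t+b+P(b_1+\cdots+b_j)\in A,\qquad t+b+P(b_1\cdots b_j)\in A$$
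for all $P\in\mathcal A$, all $1\le j\le k$ and all $b_1<\cdots<b_j<b$ in $B$.
\end{thm}
The same method answers Question \ref{Q1} completely.
\begin{thm}\label{T2}
The answer to Question \ref{Q1} is positive if and only if $Q_1=\cdots=Q_d$ and this polynomial is linear.
\end{thm}

Two elements of $B$ in Theorem \ref{T1} already give a polynomial progression, and $P(n)=n$ gives all sums of at most $k+1$ distinct elements of $B$, shifted by $t$. By \cite{Ack1}, piecewise syndeticity cannot be weakened to positive upper Banach density, even for $k=1$ and $\mathcal A=\{n^2\}$. For linear polynomials the pattern of sums is among those treated in \cite{Her}, whose results we do not use. To our knowledge, Theorem \ref{T1} is new already for $k=1$ and $\mathcal A=\{n^2\}$.

Both theorems come from Theorem \ref{T3}, which covers a wide class of polynomials in several variables. It does not cover all of them: we do not know whether Theorem \ref{T1} holds for $t+b+P(b_1)+\cdots+P(b_j)$ when $P$ is nonlinear.

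As with the Erd\H os progressions of \cite{KMRRa,KMRRc}, the elements of $B$ are successive approximations to a point of a dynamical system. Our main external tool is the theory of topological characteristic factors of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} and Qiu \cite{Qiu}, in the form given by Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR}. That theory produces a polynomial configuration, but it does not tell us whether the configuration can be continued. We show that for nonlinear polynomials it produces a whole IP-set of pairs (difference, base point). This lets us impose on the pair any open condition coming from a nilsystem, which is what is needed to continue. This IP property fails for linear polynomials, and we treat them by a quadratic change of variables.

\subsection*{Structure of the paper.} Section \ref{SP} contains the notation and the known results that we use. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{SA}, and Propositions \ref{P1} and \ref{P2} in Section \ref{SC}.

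\section{Preliminaries}\label{SP}
\subsection{Notation}
\begin{itemize}
\item A set $F\subset\Z$ is \textbf{piecewise syndetic} if $F\cup(F-1)\cup\cdots\cup(F-h)$ contains arbitrarily long intervals for some $h$. For $D\in\N$, the set $F$ is piecewise syndetic if and only if $DF$ is.
\item $\FS(n_1,\ldots,n_h)$ is the set of sums $\sum_{i\in I}n_i$ over non-empty $I\subset\{1,\ldots,h\}$. A subset of $\Z^d$ is an \textbf{IP$_h^*$-set} if it meets $\FS(n_1,\ldots,n_h)$ for all $n_1,\ldots,n_h\in\Z^d$.
\item A \textbf{system} $(Z,S)$ is a compact metric space with a homeomorphism. For $z\in Z$ and $O\subset Z$, we put $N(z,O)=\{n\in\Z:S^nz\in O\}$.
\end{itemize}

\subsection{Ultrafilters and minimal systems}
We use the following standard facts; see \cite{F-book,HS}. For $p\in\beta\Z$, put $S^pz=p\text{-}\lim_nS^nz$, so that $S^{p+q}=S^pS^q$. For $s\in\Z$, let $sp$ be the image of $p$ under $n\mapsto sn$. Then $(S^s)^p=S^{sp}$, and $sp$ is an idempotent if $p$ is.

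An idempotent $p$ contains $D\Z$ for every $D\in\N$, and each member of $p$ contains a set $\FS(n_1,\ldots,n_h)$ for every $h$. Hence $p$ contains every IP$_h^*$-set. If $C\in p$ and $C^\star=\{n\in C:C-n\in p\}$, then $C^\star\in p$, and $C^\star-n\in p$ for every $n\in C^\star$.

Every left ideal of $\beta\N$ contains a minimal idempotent $e$. All members of $e$ are piecewise syndetic, and hence so are all members of $se$ for $s\in\N$. In any system, $S^ez$ is a minimal point.

Idempotents act as the identity on distal systems. If $z$ is a minimal point and $\nu$ is a point of a distal system, then $(z,\nu)$ is a minimal point of the product. A factor map between minimal systems is \textbf{semi-open}: images of non-empty open sets have non-empty interior.

\subsection{Nilsystems}
A \textbf{nilsystem} is a translation on a compact quotient $G/\Gamma$ of a nilpotent Lie group by a discrete subgroup. Nilsystems are distal, and their finite products and orbit closures are nilsystems. A minimal system $(Z,S)$ has a maximal $\infty$-step pro-nilfactor $\pi:Z\to Z_\infty$. It is an inverse limit of nilsystems, and every factor map from $Z$ to a nilsystem factors through it; see \cite{HK}. We need three theorems.

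\begin{thm}[{\cite[Theorem 0.5]{BL18}}]\label{CT1}
Let $\nu\in G/\Gamma$, let $\Omega$ be a neighborhood of $\nu$, and let $g(n)=\tau_1^{R_1(n)}\cdots\tau_l^{R_l(n)}$, where $\tau_i\in G$ and the $R_i$ are integer polynomials on $\Z^d$ with $R_i(0)=0$. Then $\{n\in\Z^d:g(n)\nu\in\Omega\}$ is an IP$_h^*$-set for some $h$.
\end{thm}

The next statement is the description of the fibers of $\pi$ by the regionally proximal relations of all orders, due to Host, Kra and Maass and to Shao and Ye.
\begin{thm}[{\cite{HKM}, \cite[Section 3]{SY}}]\label{CT2}
Let $(Z,S)$ be minimal, let $\pi z=\pi z'$, and let $O$ be a neighborhood of $z'$. Then for every $h$ there are $n_1,\ldots,n_h\in\Z$ with $\FS(n_1,\ldots,n_h)\subset N(z,O)$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{GKLMRR}}]\label{CT3}
Let $(Z,S)$ be minimal, let $O_1,\ldots,O_d\subset Z$ be non-empty and open, and let $R_1,\ldots,R_d\in\Z[n]$ have pairwise non-constant differences. Then the set of $n\in\Z$ such that
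$$\bigcap_{i=1}^dS^{-R_i(n)}\inte(\pi O_i)\ne\varnothing\qquad\text{and}\qquad\bigcap_{i=1}^dS^{-R_i(n)}O_i=\varnothing$$
is not piecewise syndetic.
\end{thm}

\subsection{The nil-topology}
The sets $N(\nu,\Omega)$, where $\nu$ is a point and $\Omega$ an open subset of a nilsystem, form a base of a translation invariant topology on $\Z$. We call it the \textbf{nil-topology}. Return sets to open subsets of an inverse limit of nilsystems are nil-open. For $F\subset\Z$ we write
$$F^\flat=\text{the interior of the closure of $F$ in the nil-topology}.$$

A \textbf{nil-neighborhood} in $\Z^d$ is a set which contains $0$ and has the form
$$E=\{n\in\Z^d:R_i(n)\in\Omega_i\text{ for }1\le i\le l\},$$
where the $R_i$ are integer polynomials and the $\Omega_i\subset\Z$ are nil-open. Finite intersections of nil-neighborhoods are nil-neighborhoods. So is the preimage of $E$ under an integer polynomial map which sends $0$ into $E$.

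\begin{lemma}\label{nil}
\begin{itemize}
\item[(1)] Every nil-neighborhood is an IP$_h^*$-set for some $h$. In particular, a nil-neighborhood in $\Z$ belongs to every idempotent.
\item[(2)] If $F\subset\Z$, $c,s\in\Z$ and $s\neq0$, then $\{n:c+sn\in F^\flat\}\subset\{n:c+sn\in F\}^\flat$.
\item[(3)] Let $(Z,S)$ be minimal and let $O\subset Z$ be non-empty and open. Then $N(z,O)^\flat$ is non-empty and depends only on $O$ and $\pi z$. Moreover, $N(z,O)\setminus N(z,O)^\flat$ is not piecewise syndetic.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Apply Theorem \ref{CT1} to a product of nilsystems.

(2) It suffices to know that $n\mapsto sn$ is continuous and open. It is continuous because a power of a nilsystem is a nilsystem. A nilsystem given by a translation $\tau$ embeds in one whose group is connected and simply connected \cite[1.11]{Lei}, and there $\tau=\tau_1^s$ for some $\tau_1$. So $sN(\nu,\Omega)$ is the intersection of $s\Z$ with a return set for $\tau_1$, and it is nil-open.

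(3) Suppose that $\pi S^nz\in\pi O$. By Theorem \ref{CT2} and (1), the set $N(z,O)-n=N(S^nz,O)$ meets every nil-open set containing $0$. Hence
$$N(z,O)\subset N(\pi z,\pi O)\subset\overline{N(z,O)}.$$
So the closure of $N(z,O)$ depends only on $O$ and $\pi z$, and $N(z,O)^\flat$ contains the nil-open set $N(\pi z,\inte(\pi O))$, which is non-empty by semi-openness.

Again by semi-openness, $O\cap\pi^{-1}(\inte(\pi O))$ is dense in $O$. Thus $N(z,O)\setminus N(z,O)^\flat\subset N(z,L)$ for a closed nowhere dense set $L$. If $N(z,L)$ were piecewise syndetic, then some $L\cup S^{-1}L\cup\cdots\cup S^{-h}L$ would contain arbitrarily long orbit segments, hence a whole orbit, hence all of $Z$. This is impossible.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{SA}
We begin with the general statement. A \textbf{template} is an integer polynomial with zero constant term, written as
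$$f(x_1,\ldots,x_m)=g(x_1,\ldots,x_r)+\ell_{r+1}x_{r+1}+\cdots+\ell_mx_m,\qquad 0\le r<m,\quad \ell_j\in\N,$$
where either $r=0$ and $g=0$, or $\partial g/\partial x_r$ is non-constant and depends on each of $x_1,\ldots,x_{r-1}$. Put
$$s_j=\ell_{j+1}+\cdots+\ell_m\qquad(r\le j<m).$$
The \textbf{edges} of $f$ are the pairs $(\ell_j,s_j)$ with $r<j<m$. If $r\ge1$, the \textbf{slope} of $f$ is the polynomial $\rho_f=s_r^{-1}\,\partial g/\partial x_r\in\Q[x_1,\ldots,x_r]$.

A finite family $\F$ of templates, in which $m$ and $r$ may vary, is \textbf{admissible} if:
\begin{itemize}
\item[(A1)] all members have the same last coefficient $\ell_m=a$;
\item[(A2)] among the edges $(\ell,s)$ of all members, distinct pairs have distinct ratios $\ell/s$;
\item[(A3)] distinct members with the same $r\ge1$ have distinct slopes.
\end{itemize}

\begin{thm}\label{T3}
Let $\F$ be admissible and let $A\subset\N$ be piecewise syndetic. Then there are $t\in\N$ and an infinite set $B\subset\N$ such that $t+f(b_1,\ldots,b_m)\in A$ for all $f\in\F$ and all $b_1<\cdots<b_m$ in $B$.
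\end{thm}

\begin{proof}[Proof of Theorem \ref{T1} assuming Theorem \ref{T3}]
Let $\F$ consist of $x_1$, the polynomials $P(x_1+\cdots+x_j)+x_{j+1}$ with $1\le j\le k$, and the polynomials $P(x_1\cdots x_j)+x_{j+1}$ with $2\le j\le k$, where $P\in\mathcal A$. Then (A1) holds with $a=1$.

The members with $r=0$, apart from $x_1$, are the sums with $P(n)=\ell n$. Their edges are $(\ell,1+i\ell)$ with $0\le i<k$. Since $0<1/\ell\le1$, the number $(1+i\ell)/\ell=i+1/\ell$ determines $i$ and $\ell$. This gives (A2).

The other members have $r=j$ and no edges. Their slopes are $P'(x_1+\cdots+x_j)$ with $\deg P\ge2$, and $x_1\cdots x_{j-1}P'(x_1\cdots x_j)$ with $j\ge2$. These are non-constant and depend on each of $x_1,\ldots,x_{j-1}$. Within each kind the slope determines $P$, and only slopes of the second kind vanish identically on $x_1=0$. This gives (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} assuming Theorem \ref{T3}]
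The condition is necessary by Proposition \ref{P1}. If $Q_i(n)=an$ for all $i$, then the $P_i$ are distinct, and the family $\{P_i(x_1)+ax_2:1\le i\le d\}$ is admissible.
\end{proof}

\subsection{Two lemmas on polynomial returns}
In this subsection $e$ is a minimal idempotent of $\beta\N$. We first restate Theorem \ref{CT3} in terms of the nil-topology, so that its hypothesis can be carried from one system to another.

\begin{lemma}\label{lemA}
Let $(Z,S)$ be minimal, let $z\in Z$, and let $O_1,\ldots,O_d\subset Z$ be open with $\bigcap_iN(z,O_i)^\flat\ne\varnothing$. Let $R_1,\ldots,R_d\in\Q[n]$ be distinct, with $R_i(0)=0$. Then
$$\Big\{n\in\Z:\text{all }R_i(n)\text{ are integers and }\bigcap_{i=1}^dS^{-R_i(n)}O_i\ne\varnothing\Big\}\in e.$$
\end{lemma}
\begin{proof}
Choose a non-empty basic nil-open set $N(\nu,\Omega)$ in which every $N(z,O_i)$ is dense. The orbit closure $\tilde Z$ of $\tilde z=(z,\nu)$ is minimal. We still write $S$ for its transformation. Let $\tilde O_i\subset\tilde Z$ be the preimage of $O_i$, and let $\pi:\tilde Z\to\tilde Z_\infty$ be the maximal pro-nilfactor. The second projection factors through $\pi$, so $\Omega$ pulls back to a non-empty open set $\tilde\Omega\subset\tilde Z_\infty$.

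Let $\Omega'\subset\tilde\Omega$ be non-empty and open. Then $N(\pi\tilde z,\Omega')$ is a non-empty nil-open subset of $N(\nu,\Omega)$, so it meets $N(z,O_i)$. Thus $\tilde O_i\cap\pi^{-1}\Omega'\ne\varnothing$, and by semi-openness $\Omega'$ meets $\inte(\pi\tilde O_i)$. So each of the open sets $\inte(\pi\tilde O_i)$ is dense in $\tilde\Omega$, and they have a common point $\omega$.

Choose $D\in\N$ such that every $R_i(Dn)$ has integer coefficients. The set
$$H=\{n\in\Z:S^{R_i(Dn)}\omega\in\inte(\pi\tilde O_i)\text{ for all }i\}$$
is a nil-neighborhood, and so an IP$_h^*$-set for some $h$. Hence $D\Z\setminus DH\notin e$, that is, $DH\in e$. By Theorem \ref{CT3}, the set $H'$ of those $n\in H$ with $\bigcap_iS^{-R_i(Dn)}\tilde O_i=\varnothing$ is not piecewise syndetic. Hence $DH'\notin e$. The set in the statement contains $DH\setminus DH'\in e$.
\end{proof}

The next lemma is the key step. It gives simultaneous control of the difference $n$ and of the base point $u$.

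\begin{lemma}\label{lemB}
Let $(Z,S)$ be a system, $z\in Z$ and $z'=S^ez$. Let $O_1,\ldots,O_d\subset Z$ be open, and let $R_1,\ldots,R_d\in\Q[n]$ vanish at $0$. Assume that every $i$ satisfies one of the following:
\begin{itemize}
\item[(i)] $z'\in O_i$;
\item[(ii)] $\deg R_i\ge2$, $R_i\ne R_j$ for all $j\ne i$, and $N(z',O_i)^\flat\in e$.
\end{itemize}
Then for every $C\in e$ and every nil-neighborhood $E\subset\Z^2$, there is $(n,u)\in E$ such that $n\in C$ and, for all $i$, we have $R_i(n)\in\Z$ and $S^{u+R_i(n)}z\in O_i$.
\end{lemma}
\begin{proof}
Call $i$ \emph{special} if $z'\notin O_i$. Special indices satisfy (ii). Put
$$R_{j,n}(m)=R_j(n+m)-R_j(n).$$
If $i$ is special, then for each $j$ there is at most one $n$ with $R_{j,n}=R_i$. Indeed, equality forces $R_j$ to have the same degree $\delta\ge2$ as $R_i$, and then the coefficient of $m^{\delta-1}$ in $R_{j,n}$ is a non-constant affine function of $n$. After shrinking $C$, we may therefore assume that for $n\in C$ all $R_j(n)$ are integers, and that
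\begin{equation}\label{nocoll}
R_{j,n}\ne R_i\qquad\text{for all }n\in C,\text{ all }j\text{ and all special }i.
\end{equation}

Call $(n,u)\in\Z^2$ \emph{good} if $n\in C^\star$ and $S^{u+R_i(n)}z'\in O_i$ for all $i$. We construct a sequence in $\Z^2$ all of whose finite sums are good. Suppose that finitely many terms (possibly none) have been chosen, and that the set $\Sigma$ of their non-empty sums consists of good pairs. Let $Z'$ be the orbit closure of $z'$, which is minimal, and put
$$W=Z'\cap\bigcap_{i\text{ not special}}O_i\ \cap\bigcap_{(n,u)\in\Sigma}\ \bigcap_{j=1}^dS^{-u-R_j(n)}O_j.$$
This is an open neighborhood of $z'$ in $Z'$. Since $S^ez'=z'$, we have $N(z',W)\in e$. By Lemma \ref{nil}(3), $N(z',W)^\flat\in e$.

To each special $R_i$ assign the target set $O_i\cap Z'$. To each polynomial in
$$\{R_i:i\text{ not special}\}\cup\{R_{j,n}:1\le j\le d,\ (n,u)\in\Sigma\}$$
assign the target set $W$. By (ii) and \eqref{nocoll}, every polynomial receives only one target $O_R$. All the sets $N(z',O_R)^\flat$ belong to $e$, so they have a common element. By Lemma \ref{lemA}, there is
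$$n^*\in C^\star\cap\bigcap_{(n,u)\in\Sigma}(C^\star-n)$$
such that $\bigcap_RS^{-R(n^*)}O_R$ is a non-empty open subset of $Z'$. By minimality this subset contains $S^{u^*}z'$ for some $u^*\in\Z$. Then $(n^*,u^*)$ is good. For $(n,u)\in\Sigma$ and every $j$,
$$S^{u+u^*+R_j(n+n^*)}z'=S^{u+R_j(n)}S^{u^*+R_{j,n}(n^*)}z'\in S^{u+R_j(n)}W\subset O_j,$$
so $(n+n^*,u+u^*)$ is good too. We take $(n^*,u^*)$ as the next term.

By Lemma \ref{nil}(1), one of the finite sums lies in $E$. So $E$ contains a good pair $(n,u')$. As $S^ez=z'$, the set of $u''$ such that $S^{u'+u''+R_i(n)}z\in O_i$ for all $i$ belongs to $e$. The set $\{u'':(n,u'+u'')\in E\}$ is a nil-neighborhood in $\Z$, so it also belongs to $e$. Take $u''$ in both sets and put $u=u'+u''$.
\end{proof}

\subsection{The inductive step}\label{setup}
Fix a piecewise syndetic set $A\subset\N$ and $a\in\N$. Let $(X,T)$ be the shift on $\{0,1\}^\Z$, let $x=1_A\in X$, and let $X_1=\{\xi\in X:\xi(0)=1\}$. Thus $N(x,X_1)=A$.

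The $\omega$-limit set of $x$ contains a point in which the symbol $1$ occurs with bounded gaps. So it contains a minimal set $Y$ such that
$$O:=Y\cap X_1\ne\varnothing.$$
Some sequence $T^{n_k}x$ with $n_k\to\infty$ converges to a point of $Y$. By passing to a subsequence and translating, we may assume that $a$ divides every $n_k$. So $\{p\in\beta\N:T^{ap}x\in Y\}$ is non-empty. It is a left ideal, and we fix a minimal idempotent $e$ in it. Put
$$y=T^{ae}x\in Y,\qquad y_s=T^{se}y\quad(s\in\N).$$
Then $y_a=y$ and $T^{se}y_s=y_s$.

For an open set $V\subset Y$ we abbreviate $N(y,V)^\flat$ to $V^\flat$. Note that $(T^{-c}V)^\flat=V^\flat-c$. Idempotents act trivially on $Y_\infty$, so Lemma \ref{nil}(3) gives
\begin{equation}\label{same}
N(y',V)^\flat=V^\flat\quad\text{whenever $y'$ is obtained from $y$ by applying idempotents.}
\end{equation}

A \textbf{constraint} is a triple $(s,Q,V)$, where $s\in\N$, $Q\in\Z[n]$, $Q(0)=0$ and $V\subset Y$ is open, which has one of the following two types:
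\begin{itemize}
\item[(a)] $Q(n)=\ell n$ with $\ell\ge0$, and $y_{s+\ell}\in V$;
\item[(b)] $Q$ is neither $0$ nor $-sn$, and $0\in V^\flat$.
\end{itemize}

\begin{prop}\label{step}
Let $(s_i,Q_i,V_i)$, $1\le i\le d$, be constraints such that the non-zero polynomials among $Q_1/s_1,\ldots,Q_d/s_d$ are pairwise distinct. Let $W$ be an open neighborhood of $y$ in $X$, let $E\subset\Z^2$ be a nil-neighborhood, and let $M\in\N$. Then there is $(v,u)\in E$ with $v\ge M$ such that
$$T^{av}x\in W\qquad\text{and}\qquad T^{s_iu+Q_i(v)}y_{s_i}\in V_i\quad(1\le i\le d).$$
\end{prop}
\begin{proof}
Let $I$ be the set of those $i$ for which $Q_i(n)=\ell_in$ with $\ell_i\in\Z$. We satisfy the constraints in $I$ first and the others afterwards.

\medskip
\noindent\textbf{Step I. The linear constraints.} We find $(v_1,u_1)\in E$ such that
\begin{equation}\label{stepI}
\begin{gathered}
T^{av_1}y\in W,\qquad T^{s_iu_1+\ell_iv_1}y_{s_i}\in V_i\quad(i\in I),\\
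s_iu_1+Q_i(v_1)\in V_i^\flat\quad(i\notin I).
\end{gathered}
\end{equation}
Introduce an extra index $0$, with $s_0=0$, $\ell_0=a$ and $V_0=W\cap Y$, and put $y_0=y$. For $i\in I_0=I\cup\{0\}$, the integer $\sigma_i=s_i+\ell_i$ is non-zero. We look for $(v_1,u_1)$ in the form $(w+n^2,w)$, so that
$$s_iu_1+\ell_iv_1=\sigma_i\big(w+R_i(n)\big),\qquad\text{where }R_i(n)=\ell_in^2/\sigma_i.$$
Put
$$Z=Y^{I_0},\qquad S=\prod_{i\in I_0}T^{\sigma_i},\qquad z=(y_{s_i})_{i\in I_0},\qquad O_i=\{\zeta\in Z:\zeta_i\in V_i\}.$$
The point $z'=S^ez$ has coordinates $z_i'=T^{\sigma_ie}y_{s_i}$. We check the hypothesis of Lemma \ref{lemB}.

If $i=0$, then $z_0'=y\in V_0$. If $\ell_i=0$, then the constraint has type (a) and $z_i'=y_{s_i}\in V_i$. In both cases (i) holds.

Now let $i\in I$ and $\ell_i\ne0$. Then $R_i$ is quadratic. The equality $R_i=R_j$ means that $\ell_is_j=\ell_js_i$, and this happens only for $j=i$. We claim that $V_i^\flat\in\sigma_ie$. For type (b) this follows from Lemma \ref{nil}(1). For type (a) we have $\sigma_i>0$ and $T^{\sigma_ie}y\in V_i$, so $N(y,V_i)\in\sigma_ie$, and the claim follows from Lemma \ref{nil}(3). Since $N(z',O_i)=\{n:\sigma_in\in N(z_i',V_i)\}$, Lemma \ref{nil}(2) and \eqref{same} give
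$$N(z',O_i)^\flat\supset\{n:\sigma_in\in V_i^\flat\}\in e.$$
So (ii) holds.

The constraints with $i\notin I$ have type (b). Therefore
$$E_1=\{(n,w):(w+n^2,w)\in E\text{ and }s_iw+Q_i(w+n^2)\in V_i^\flat\text{ for all }i\notin I\}$$
is a nil-neighborhood. Lemma \ref{lemB}, applied with $C=\N$ and $E_1$, gives $(n,w)\in E_1$ with $S^{w+R_i(n)}z\in O_i$ for all $i\in I_0$. The pair $(v_1,u_1)=(w+n^2,w)$ satisfies \eqref{stepI}.

\medskip
\noindent\textbf{Step II. The nonlinear constraints.} Let $c_i=s_iu_1+Q_i(v_1)$. This time put
$$Z=Y^d,\qquad S=\prod_{i=1}^dT^{s_i},\qquad z=(y_{s_i})_{i=1}^d,\qquad O_i=\{\zeta\in Z:T^{c_i}\zeta_i\in V_i\},$$
and $R_i(n)=(Q_i(v_1+n)-Q_i(v_1))/s_i$. Now $S^ez=z$. For $i\in I$ we have $z\in O_i$ by \eqref{stepI}. Let $i\notin I$. Then $\deg R_i\ge2$. For $j\ne i$ the polynomial $Q_i/s_i-Q_j/s_j$ is non-constant, so $R_i\ne R_j$. By Lemma \ref{nil}(2) and \eqref{same},
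$$N(z,O_i)^\flat\supset\{n:c_i+s_in\in V_i^\flat\}.$$
The right-hand side is a nil-neighborhood by \eqref{stepI}, so it belongs to $e$. Thus Lemma \ref{lemB} applies.

Since $T^{ae}x=y$ and $T^{av_1}y\in W$, the set
$$C=\{n\in\N:v_1+n\ge M,\ T^{a(v_1+n)}x\in W\}$$
belongs to $e$. We obtain $(v_2,u_2)\in E-(v_1,u_1)$ with $v_2\in C$ and $S^{u_2+R_i(v_2)}z\in O_i$ for all $i$. Because
$$c_i+s_i\big(u_2+R_i(v_2)\big)=s_i(u_1+u_2)+Q_i(v_1+v_2),$$
the pair $(v,u)=(v_1+v_2,u_1+u_2)$ has all the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}[Proof of Theorem \ref{T3}]
We keep the notation of Subsection \ref{setup}, with $a$ given by (A1). For a template $f\in\F$, the symbols $m,r,g,\ell_j,s_j$ refer to $f$. Tuples of elements of a set are always strictly increasing.

\medskip
\noindent\textbf{Step I. Keeping the slopes apart.} Let $\Lambda\subset\Q$ consist of $0$, $-1$ and the ratios $\ell/s$ of all edges. Consider the following polynomials in variables $z_1,\ldots,z_h$, with coefficients in the integral domain $\Q[n]$:
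\begin{itemize}
\item $\rho_f(z_1,\ldots,z_{r-1},n)-\lambda$, where $f\in\F$ has $r\ge1$, $\lambda\in\Lambda$ and $h=r-1$;
\item $\rho_f(z_J,n)-\rho_{f'}(z_{J'},n)$, where $f,f'\in\F$ have $r,r'\ge1$, $|J|=r-1$, $|J'|=r'-1$, $J\cup J'=\{1,\ldots,h\}$ and $(f,J)\ne(f',J')$.
\end{itemize}
Here $z_J$ lists the variables $z_j$, $j\in J$, in increasing order of $j$. None of these polynomials is zero. For the first kind, this is because slopes are non-constant. For the second kind it follows from (A3) if $J=J'$. If $J\ne J'$, then some variable occurs in exactly one of the two terms.

Enlarge this finite collection by repeatedly adding leading coefficients with respect to the last variable $z_h$, and call the result $\mathcal G$. Say that a finite set $B_0\subset\N$ is \emph{generic} if no member of $\mathcal G$ takes the value $0\in\Q[n]$ at a tuple from $B_0$. The empty set is generic. If $B_0$ is generic, then so is $B_0\cup\{b\}$ for all large $b$, since a non-zero polynomial over $\Q[n]$ has finitely many roots. For generic $B_0$:
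\begin{equation}\label{generic}
\begin{gathered}
\text{the polynomials $\rho_f(\mathbf b,n)\in\Q[n]$, with $f\in\F$, $r\ge1$ and $\mathbf b$ an $(r-1)$-tuple}\\
\text{from $B_0$, are pairwise distinct, and none of them is a constant in $\Lambda$.}
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step II. The inductive hypothesis.} We will fix $t\in\N$ once and for all. Along with a finite generic set $B_0$, we keep an integer $U$ which stands in for the elements not yet chosen. For $f\in\F$ and a $j$-tuple $\mathbf b$, where $0\le j\le m$, put
$$c(f,\mathbf b,U)=t+f(\mathbf b,U,\ldots,U).$$
Call $(B_0,U)$ \emph{extendable} if $B_0$ is generic and, for every $f\in\F$ and every $j$-tuple $\mathbf b$ from $B_0$, the number $c=c(f,\mathbf b,U)$ satisfies
\begin{align}
&c\in O^\flat&&\text{if }0\le j<r,\label{I1}\\
&T^cy_{s_j}\in O&&\text{if }r\le j<m,\label{I2}\\
&c\in A&&\text{if }j=m.\label{I3}
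\end{align}

To start, pick $t_0\in O^\flat$, using Lemma \ref{nil}(3). Let $s$ range over the distinct values of $s_0$ for the members of $\F$ with $r=0$. The triples $(s,Q,T^{-t_0}O)$ with $Q(n)=n$ are constraints of type (b). Apply Proposition \ref{step} to them, with $W=X$, $M=|t_0|+1$ and
$$E=\{(v,u):t_0+v+f(u,\ldots,u)\in O^\flat\text{ for all }f\in\F\}.$$
For the resulting pair $(v,u)$, put $t=t_0+v\in\N$ and $U=u$. Then $(\varnothing,U)$ is extendable.

\medskip
\noindent\textbf{Step III. Adding an element.} Let $(B_0,U)$ be extendable. We find $(v,u)$, with $v$ as large as we please, such that $(B_0\cup\{U+v\},U+u)$ is extendable. For large $v$, the number $U+v$ is positive and exceeds all elements of $B_0$, and the enlarged set is generic. The instances of \eqref{I3} with tuples from $B_0$ do not involve $U$, so they persist.

Every other condition comes from some $f\in\F$ and some $j$-tuple $\mathbf b$ from $B_0$ with $0\le j<m$. It concerns either $\mathbf b$ or $(\mathbf b,U+v)$. Write $c=c(f,\mathbf b,U)$. There are five cases.
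\begin{itemize}
\item[(1)] \emph{The tuple $\mathbf b$ with $j<r$, or the tuple $(\mathbf b,U+v)$ with $j+1<r$.} We need a certain integer polynomial in $(v,u)$ to take a value in $O^\flat$. Its value at $(0,0)$ is $c$, which lies in $O^\flat$ by \eqref{I1}. These conditions together define a nil-neighborhood $E\subset\Z^2$.

\item[(2)] \emph{The tuple $\mathbf b$ with $j\ge r$.} We need $T^{s_ju}y_{s_j}\in T^{-c}O$. By \eqref{I2}, the triple $(s_j,0,T^{-c}O)$ is a constraint of type (a).

\item[(3)] \emph{The tuple $(\mathbf b,U+v)$ with $j+1=r$.} We need $T^{s_ru+Q(v)}y_{s_r}\in T^{-c}O$, where $Q(n)=g(\mathbf b,U+n)-g(\mathbf b,U)$. By \eqref{I1}, we have $0\in(T^{-c}O)^\flat$. The derivative of $Q/s_r$ is $\rho_f(\mathbf b,U+n)$, which is neither $0$ nor $-1$ by \eqref{generic}. So $(s_r,Q,T^{-c}O)$ is a constraint of type (b).

\item[(4)] \emph{The tuple $(\mathbf b,U+v)$ with $r<j+1<m$.} Let $(\ell,s)$ be the edge $(\ell_{j+1},s_{j+1})$. We need $T^{su+\ell v}y_s\in T^{-c}O$. Since $s+\ell=s_j$, we have $y_{s+\ell}\in T^{-c}O$ by \eqref{I2}. For each edge $(\ell,s)$, let $V$ be the intersection of all the sets $T^{-c}O$ that arise with this edge. We get a single constraint $(s,\ell n,V)$ of type (a).

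\item[(5)] \emph{The tuple $(\mathbf b,U+v)$ with $j+1=m$.} We need $c+av\in A$, that is, $T^{av}x\in T^{-c}X_1$. Since $s_{m-1}=a$ and $y_a=y$, we have $y\in T^{-c}X_1$ by \eqref{I2}. The intersection of these sets is an open neighborhood $W$ of $y$ in $X$.
\end{itemize}
The constraints with $Q\ne0$ are those in (3) and (4). By (A2) and \eqref{generic}, their polynomials $Q/s$ have pairwise distinct derivatives. So Proposition \ref{step} gives a pair $(v,u)$, with $v$ arbitrarily large, which satisfies all of (1)--(5).

Repeating Step III gives an increasing chain of finite sets $B_0$. Their union $B$ is infinite, and it satisfies the conclusion of the theorem by \eqref{I3}.
\end{proof}

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{SC}
\subsection{Proof of Proposition \ref{P1}}
\begin{proof}
We first show that for distinct $P,Q\in\PP$ there is a $4$-coloring $\chi_{P,Q}$ of $\N\cup\{0\}$ such that for all $m,m'\in\Z$,
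\begin{equation}\label{sep}
\chi_{P,Q}(m+P(n))\ne\chi_{P,Q}(m'+Q(n))\quad\text{for all large }n.
\end{equation}
Define $\alpha$ on $[3,\infty)$ as follows. If $\deg P\ne\deg Q$, let $\alpha(z)=\log\log z$. If the degrees agree and the leading coefficients differ, let $\alpha(z)=\log z$. Otherwise $1\le\deg(Q-P)<\deg P$, and we let $\alpha(z)=z^{1-\deg(Q-P)/\deg P}$. In each case
$$\alpha(m'+Q(n))-\alpha(m+P(n))\to\kappa\quad\text{as }n\to\infty,$$
where $\kappa\ne0$ does not depend on $m,m'$. In the third case this follows from the mean value theorem. Put $\chi_{P,Q}(z)=\lfloor2\alpha(z)/\kappa\rfloor\bmod4$ for $z\ge3$, and color $0,1,2$ arbitrarily. For large $n$ the two integer parts differ by $1$, $2$ or $3$, which proves \eqref{sep}.

In case (1), use $\chi_{Q_1,Q_2}$. Fix any $b'\in B$ and take $b\in B$ large.

In case (2), put $Q=Q_1=Q_2$. For large $z$, let $m$ be the largest integer with $Q(m)\le z$, and give $z$ the color $\chi_{P_1,P_2}(z-Q(m))$. By \eqref{sep}, there is $b'\in B$ such that $t+P_1(b')$ and $t+P_2(b')$ are positive and have different $\chi_{P_1,P_2}$-colors. Since $\deg Q\ge2$, both numbers are smaller than $Q(b+1)-Q(b)$ for large $b\in B$. Then $t+P_1(b')+Q(b)$ and $t+P_2(b')+Q(b)$ have different colors.
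\end{proof}

\subsection{Proof of (1) of Proposition \ref{P2}}
\begin{proof}
Color $n$ by the parity of its $2$-adic valuation $v_2(n)$. If $v_2$ is unbounded on $B$, take $b'<b$ in $B$ with $v_2(b)>v_2(b')+1$. Then $v_2(b+2b')=v_2(b+b')+1$. If $v_2$ is bounded on $B$, take $b'<b$ in $B$ with the same valuation $j$ and with $b\equiv b'\pmod{2^{j+2}}$. Then $v_2(b+b')=v_2(b)+1$.
\end{proof}

\subsection{Proof of (2) of Proposition \ref{P2}}
We count gaps in a digit expansion, an idea used by Deuber, Hindman, Leader and Lefmann \cite{DHLL} to separate Milliken--Taylor systems. The Fibonacci expansion makes it work in the presence of a shift.
\begin{proof}
Let $\varphi=(1+\sqrt5)/2$, and let $F_2=1,F_3=2,\ldots$ be the Fibonacci numbers. Each $n\in\N$ can be written uniquely as $\sum_{i\in I(n)}F_i$, where $I(n)\subset\{2,3,\ldots\}$ contains no two consecutive integers. Put $\hi(n)=\max I(n)$ and $\lo(n)=\min I(n)$. Let $\|\cdot\|$ denote the distance to $\Z$.

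Since $F_i\varphi-F_{i+1}=-(-\varphi)^{-i}$, the number $n\varphi$ is congruent modulo $1$ to $-\sum_{i\in I(n)}(-\varphi)^{-i}$. The absolute value of this sum lies between $\varphi^{-\lo(n)-2}$ and $\varphi^{-\lo(n)+1}\le\varphi^{-1}$. Hence there is a constant $C_0$ such that for all $n\in\N$,
$$|\hi(n)-\log_\varphi n|\le C_0,\qquad\big|\lo(n)+\log_\varphi\|n\varphi\|\big|\le C_0.$$
Choose integers $K$ and $M$ with $\log_\varphi K>2C_0$ and $M>2\log_\varphi K+2C_0$. If $\|n\varphi\|<1/(2K^2)$, then
\begin{equation}\label{types}
\lo(n)-\lo(Kn),\quad\lo(n)-\lo(K^2n),\quad\hi(K^2n)-\hi(Kn)\quad\text{all lie in }(0,M).
\end{equation}

Let $\varepsilon_i$, $i\in\Z/M\Z$, be a basis of a vector space over $\mathbb F_2$. Put $\gamma(n)=\sum\varepsilon_i\otimes\varepsilon_j$, where the sum runs over the pairs $i<j$ of neighboring elements of $I(n)$. If $\lo(n')\ge\hi(n)+2$, then $I(n+n')=I(n)\cup I(n')$ and
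\begin{equation}\label{add}
\gamma(n+n')=\gamma(n)+\gamma(n')+\varepsilon_{\hi(n)}\otimes\varepsilon_{\lo(n')}.
\end{equation}
Color $n$ by $\gamma(n)$ together with the third of the circle $\R/\Z$ which contains $n\varphi$.

Suppose that $t$ and $B$ give a monochromatic set. By passing to a subset, assume that $b\varphi\to\theta\in\R/\Z$ along $B$. Taking $\ell=1$, we see that all the points $t\varphi+j\theta$, $j\in\N$, lie in one closed arc of length $1/3$. No coset of a non-trivial closed subgroup lies in such an arc, so $\theta=0$. Hence $\lo(\ell b)\to\infty$ along $B$ for each $\ell\in\{1,K,K^2\}$.

Passing to a subset again, assume that $\hi(\ell b)\bmod M$, $\lo(\ell b)\bmod M$ and $\gamma(\ell b)$ are constant on $B$, with values $p_\ell$, $q_\ell$ and $\gamma_\ell$. Let $p_0=\hi(t)\bmod M$. For large and widely spaced $b_1<b_2<b_3$ in $B$, formula \eqref{add} gives
\begin{align*}
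\gamma(t+b_3)&=\gamma(t)+\gamma_1+\varepsilon_{p_0}\otimes\varepsilon_{q_1},\\
\gamma(t+\ell b_1+b_3)&=\gamma(t)+\gamma_1+\gamma_\ell+\varepsilon_{p_0}\otimes\varepsilon_{q_\ell}+\varepsilon_{p_\ell}\otimes\varepsilon_{q_1},\\
\gamma(t+\ell b_1+\ell b_2+b_3)&=\gamma(t+\ell b_1+b_3)+\gamma_\ell+\varepsilon_{p_\ell}\otimes\varepsilon_{q_\ell}.
\end{align*}
The three left-hand sides are equal. So $\gamma_\ell=\varepsilon_{p_\ell}\otimes\varepsilon_{q_\ell}$, and then
$$(\varepsilon_{p_0}+\varepsilon_{p_\ell})\otimes(\varepsilon_{q_1}+\varepsilon_{q_\ell})=0.$$
By \eqref{types}, $q_K\ne q_1$ and $q_{K^2}\ne q_1$. Therefore $p_K=p_0=p_{K^2}$, which contradicts \eqref{types}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ack1} E. Ackelsberg, \emph{Counterexamples to generalizations of the Erd\H os $B+B+t$ problem}, Electron. J. Combin. 33 (2026), Paper No. 3.89.
\bibitem{Ack2} E. Ackelsberg, \emph{Infinite polynomial patterns in large subsets of the rational numbers}, arXiv:2506.19667.
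\bibitem{BL96} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996), 725--753.
\bibitem{BL18} V. Bergelson and A. Leibman, \emph{IP$_r^*$-recurrence and nilsystems}, Adv. Math. 339 (2018), 642--656; arXiv:1604.02489.
\bibitem{DHLL} W. Deuber, N. Hindman, I. Leader and H. Lefmann, \emph{Infinite partition regular matrices}, Combinatorica 15 (1995), 333--355.
\bibitem{F-book} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.
\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, \emph{Topological characteristic factors and nilsystems}, J. Eur. Math. Soc. 27 (2025), 279--331.
\bibitem{GKLMRR} D. Glasscock, A. Koutsogiannis, A. N. Le, J. Moreira, F. K. Richter and D. Robertson, \emph{A structure theorem for polynomial return-time sets in minimal systems}, arXiv:2511.02080.
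\bibitem{Her} F. Hern\'andez, \emph{Infinite linear patterns in sets of positive density}, arXiv:2505.15458.
\bibitem{HKR} F. Hern\'andez, I. Kousek and T. Radi\'c, \emph{On density analogs of Hindman's finite sums theorem}, arXiv:2510.18788.
\bibitem{H74} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A 17 (1974), 1--11.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech compactification}, 2nd ed., De Gruyter, 2012.
\bibitem{HK} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, American Mathematical Society, 2018.
\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. 224 (2010), 103--129.
\bibitem{Owings} W. Huang, Z. Lian, S. Shao, R. Xiao, L. Xu and S. Zhang, \emph{An affirmative answer to Owings's sumset question}, arXiv:2607.17333.
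\bibitem{KMRRa} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{A proof of Erd\H os's $B+B+t$ conjecture}, Commun. Amer. Math. Soc. 4 (2024), 480--494.
\bibitem{KMRRb} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, Bull. Amer. Math. Soc. 62 (2025), 537--574.
\bibitem{KMRRc} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{The density finite sums theorem}, Invent. Math. 243 (2026), 1--31.
\bibitem{Lei} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005), 201--213.
\bibitem{LS} S. Li and Y. Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.
\bibitem{LX} Z. Lian and R. Xiao, \emph{Monochromatic polynomial sumset structures on $\N$}, arXiv:2404.05226.
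\bibitem{MRR} J. Moreira, F. K. Richter and D. Robertson, \emph{A proof of a sumset conjecture of Erd\H os}, Ann. of Math. 189 (2019), 605--652.
\bibitem{Qiu} J. Qiu, \emph{Polynomial orbits in totally minimal systems}, Adv. Math. 432 (2023), 109260.
\bibitem{SY} S. Shao and X. Ye, \emph{Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence}, Adv. Math. 231 (2012), 1786--1817.
\end{thebibliography}

\end{document}
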